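\documentclass[12pt,a4paper]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\IND}{\mathrm{IND}}
\newcommand{\EDTOL}{\mathrm{EDT0L}}
\newcommand{\OI}{\mathrm{OI}}
\newcommand{\HO}{\mathrm{HO}}
\newcommand{\Alt}{\mathrm{Alt}_5}
\newcommand{\Zero}{\mathit{Zero}}
\newcommand{\Succ}{\mathit{Succ}}
\newcommand{\Test}{\mathit{Test}}
\newcommand{\Main}{\mathit{Main}}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{problem}[lemma]{Problem}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{corollaryalpha}[theoremalpha]{Corollary}

\begin{document}

\title{Groups with indexed and higher-order presentations}
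\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bartholdi, Pernak and Rauzy proved that a finitely generated group has a finite L-presentation exactly when it can be presented by an EDT0L language of relators. We prove that in this statement EDT0L can be replaced by the larger family of indexed languages, and also by the smaller family DT0L.
The passage from an indexed grammar to an EDT0L system is effective and keeps the generators, so the known marked quotient algorithms extend to indexed presentations.
We then show that the identification fails at the next level of the hierarchy of higher-order languages. In fact, every level presents groups that the previous one does not, which gives infinitely many classes between the L-presented and the recursively presented groups.
Finally, we construct two-generated, finitely L-presented groups whose L-presentations require arbitrarily many generators. This proves a conjecture of Bartholdi, Pernak and Rauzy on marked groups, and yields finitely L-presented groups with no ascending L-presentation.
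\end{abstract}

\section{Introduction}

An infinite set of relators is a formal language, and one can sort finitely generated groups by the kind of grammar needed to write such a set down. Following Bartholdi, Pernak and Rauzy \cite{BPR}, for a family of languages LAN we write $\pi_M(\mathrm{LAN})$ for the class of marked groups $(G,S)=\langle S\mid L\rangle$, where $L$ is a language in LAN over $S\cup S^{-1}$. We write $\pi(\mathrm{LAN})$ for the class of underlying groups.

The map $\pi$ forgets a great deal. Finite and context-free languages (FIN and CF) both give the finitely presented groups, a fact that goes back to Valkema and Hotz; see \cite{Hot80} and \cite[Theorem 2.14]{DW13}. Recursive and recursively enumerable languages (REC and RE) both give the recursively presented groups. Between these two classes lie the groups with a \emph{finite L-presentation} in the sense of Bartholdi \cite{Bar03}, that is, a presentation
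$$\langle S\mid Q\cup\Phi^*(R)\rangle,$$
where $S$ is finite, $Q$ and $R$ are finite subsets of the free group $\F_S$, and $\Phi^*$ is the monoid generated by a finite set $\Phi$ of endomorphisms of $\F_S$. It is \emph{ascending} if $Q=\emptyset$. The Grigorchuk group and the lamplighter group are examples. The main theorem of \cite{BPR} attaches a family of languages to this class.

\begin{theorem}[\cite{BPR}]\label{thm:BPR}
The finitely L-presented groups are the groups in $\pi(\EDTOL)$, and this class equals $\pi(\mathrm{DTF0L{+}FIN})$.
\end{theorem}

The family EDT0L is quite restricted: its grammars must rewrite all occurrences of a letter in the same way, and it does not even contain CF. In this article we ask how far the family can be enlarged before new groups appear. We answer this question along the hierarchy of higher-order languages, and we also settle the marked version of Theorem \ref{thm:BPR}.

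\subsection{First result: identification of L-presented groups and $\pi(\IND)$}

The family IND of indexed languages was introduced by Aho \cite{Aho68}. An indexed grammar is a context-free grammar in which each nonterminal carries a stack. There are strict inclusions $\mathrm{DT0L}\subsetneq\EDTOL\subsetneq\mathrm{ET0L}\subsetneq\IND$; see \cite{Cul74,ERS76}. None of them is visible in groups.

\begin{theoremalpha}\label{thm:A}
A group has an indexed presentation if and only if it has a finite L-presentation. More precisely,
$$\pi(\mathrm{DT0L})=\pi(\EDTOL)=\pi(\mathrm{ET0L})=\pi(\IND),$$
and DT0L systems with two morphisms and a one-letter seed suffice. Furthermore $\pi_M(\IND)=\pi_M(\EDTOL)$, and an algorithm turns each indexed presentation into an EDT0L presentation of the same marked group.
\end{theoremalpha}

The proof applies the argument of Valkema and Hotz to the infinite context-free grammar behind an indexed grammar. The resulting relators depend on the choice of one word for each nonterminal and each stack. We make these choices so that pushing a symbol on the stack amounts to applying one of finitely many endomorphisms.

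\subsection{Marked quotient algorithms}

In \cite[Section 1.4]{BPR} it is asked which families other than EDT0L allow quotients to be computed. By Theorem \ref{thm:A}, the algorithms of that article apply to IND.

\begin{corollaryalpha}\label{cor:B}
From an indexed presentation of $(G,S)$ and a finite presentation of a marked group that is abelian-by-nilpotent or hyperbolic, one can decide whether the second group is a marked quotient of the first. In particular, it is decidable whether all words of an indexed language over $S\cup S^{-1}$ are trivial in $\F_S$.
\end{corollaryalpha}

The closest earlier result on indexed languages is due to Ciobanu and Zetzsche \cite{CZ24}. They compute the slice closure of the Parikh image, and deduce the case $|S|=1$ of the last assertion, which was a question of Kobayashi. In contrast, inclusion of an indexed language in the one-sided Dyck language is undecidable \cite{UM16,Kob19}.

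\subsection{Separation of classes of groups}

The families CF and IND are the first two levels of the OI hierarchy $\OI_1\subseteq\OI_2\subseteq\cdots$, whose $k$-th level consists of the languages of pushdown automata of order $k$ \cite{Dam82,DG86}. The family $\OI_k$ is generated by typed grammars that obey a restriction called safety. Dropping the restriction gives a family $\HO_k\supseteq\OI_k$.

\begin{theoremalpha}\label{thm:C}
For every $k\ge1$ there is a two-generated group in $\pi(\OI_{k+1})$ that does not belong to $\pi(\HO_k)$. Hence
$$\pi(\mathrm{FIN})=\pi(\OI_1)\subsetneq\pi(\EDTOL)=\pi(\OI_2)\subsetneq\pi(\OI_3)\subsetneq\pi(\OI_4)\subsetneq\cdots\subsetneq\pi(\mathrm{RE}).$$
\end{theoremalpha}

Thus IND is the last level of the hierarchy for which Theorem \ref{thm:A} holds. Each $\OI_k$ with $k\ge3$ also solves the problem, posed in \cite[Section 1.4]{BPR}, of finding a family whose groups lie strictly between $\pi(\EDTOL)$ and $\pi(\mathrm{RE})$. Strictness of the hierarchy of \emph{languages} is due to Engelfriet \cite{Eng91}; as Theorem \ref{thm:A} shows, strict inclusions of this kind need not pass to groups.

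The proof of Theorem \ref{thm:BPR} adds generators, and it is conjectured in \cite[Section 2.2.2]{BPR} that $\pi_M(\mathrm{DTF0L{+}FIN})\ne\pi_M(\EDTOL)$. We prove this, and show that the number of generators to be added is unbounded.

\begin{theoremalpha}\label{thm:D}
For every $d\ge1$ there is a two-generated marked group $(G_d,(a,x))$ in $\pi_M(\EDTOL)$ such that every finite L-presentation of $G_d$ has at least $d$ generators. If $d\ge5$, then $(G_d,(a,x))\notin\pi_M(\mathrm{DTF0L{+}FIN})$, and $G_d$ has no ascending finite L-presentation on any generating set.
\end{theoremalpha}

Dependence of L-presentations on the generating set was asserted in \cite[Remark 2.1]{Bar03}, with the lamplighter group as example. As reported by Hartung \cite[Section 2]{Har12}, Bartholdi later found an ascending L-presentation of that group on its usual generators. In the same section Hartung raises the question of a finitely L-presented group with no invariant, or equivalently no ascending, finite L-presentation. Theorem \ref{thm:D} provides one. Together with Theorem \ref{thm:A}, it also shows that $\pi(\mathrm{DTF0L})$ is larger than the class of groups with an ascending finite L-presentation, a point left open in \cite[Section 3.1]{BPR}.

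The separation of $\pi(\EDTOL)$ from $\pi(\mathrm{RE})$ in \cite{BPR} uses groups whose finite or nilpotent quotients cannot be computed, in the sense of \cite{Rau22}. We use a quantitative invariant instead: the length up to which the relations of $G$ must be checked in order to recognize the quotients of $G$ of order at most $n$. It is an analogue for groups of the rational index of a language \cite{BCN81}, which Damm used to show that the OI hierarchy is infinite \cite{Dam82}.

\subsection{Open problems}

We do not know whether the number of morphisms in Theorem \ref{thm:A} is optimal, nor whether Corollary \ref{cor:B} has a counterpart at the next level.

\begin{problem}
Does every finitely L-presented group have a finite L-presentation with a single endomorphism?
\end{problem}

\begin{problem}
Can the abelianization of a group be computed from a presentation in $\OI_3$?
\end{problem}

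\section{Preliminaries}

We write $S^\pm=S\sqcup S^{-1}$, and $\epsilon$ for the empty word. Words over $S^\pm$ are also read as elements of $\F_S$. Maps are composed from right to left. We put $\exp_0(n)=n$ and $\exp_{j+1}(n)=2^{\exp_j(n)}$.

\subsection{Language theory}

\subsubsection{L-languages}

Let $\Phi$ be a finite set of endomorphisms of a finitely generated free monoid $A^*$. The orbit $\Phi^*(w_0)$ of a seed word is a \textbf{DT0L language}, and the orbit of a finite set is a \textbf{DTF0L language}. The family DTF0L+FIN consists of the unions of a DTF0L language and a finite language. The \textbf{EDT0L languages} are the empty language and the images $e(\Phi^*(w_0))$ of DT0L languages under monoid morphisms. This description is effectively equivalent to the usual one \cite{NRSS74}, and the family is effectively closed under finite unions. About ET0L we only need that $\EDTOL\subseteq\mathrm{ET0L}\subseteq\IND$ \cite{Cul74}.

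\subsubsection{Indexed languages}

\begin{definition}
An \textbf{indexed grammar} over an alphabet $\Sigma$ consists of a finite set $V$ of nonterminals, an axiom $X_0\in V$, a finite set $I$ of indices, and finitely many rules of the forms
$$X\to w,\qquad X\to Yf,\qquad Xf\to Y,$$
where $X,Y\in V$, $f\in I$ and $w\in(\Sigma\cup V)^*$.
\end{definition}

These data define a context-free grammar with infinitely many nonterminals $X[\sigma]$, where the word $\sigma\in I^*$ is called the \textbf{stack}. Its axiom is $X_0[\epsilon]$, and the three kinds of rules give, for every $\sigma$, the productions
\begin{equation}\label{eq:productions}
X[\sigma]\to w[\sigma],\qquad X[\sigma]\to Y[f\sigma],\qquad X[f\sigma]\to Y[\sigma].
\end{equation}
Here $w[\sigma]$ is $w$ with the stack $\sigma$ attached to each nonterminal. The languages generated in this way are the \textbf{indexed languages}. They are effectively closed under intersection with regular languages, and their emptiness is decidable \cite{Aho68}.

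In any context-free grammar, finite or not, we call a derivation tree \textbf{complete} if its root is the axiom and its yield is a terminal word. A nonterminal is \textbf{productive} if it derives a terminal word, and \textbf{useful} if it occurs in a complete tree.

\subsubsection{Higher-order languages}

\textbf{Types} are built from a base type $o$ by the operation $\rho\to\tau$, which associates to the right. The \textbf{order} of $o$ is $0$, and that of $\rho_1\to\cdots\to\rho_m\to o$, for $m\ge1$, is one more than the largest order of the $\rho_i$. We use simply typed $\lambda$-terms with the following constants: the letters of $\Sigma$, $\epsilon$ and $\emptyset$, of type $o$, and concatenation $\cdot$ and union $+$, of type $o\to o\to o$. The order of a term is that of its type. A closed $\beta$-normal term of type $o$ is an expression in these constants, so it denotes a finite language.

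\begin{definition}
A \textbf{grammar of level $k$} consists of typed nonterminals $F_1,\dots,F_s$ of order less than $k$, with $F_1$ of type $o$, and one equation
$$F_i\,x_1\cdots x_{m_i}=t_i$$
for each $i$. Here $t_i$ is a term of type $o$ built by application from constants, nonterminals and the variables $x_1,\dots,x_{m_i}$.

The grammar is \textbf{safe} if, in every type that occurs, the orders of the successive arguments are non-increasing, and no subterm of a $t_i$ that occurs as an argument contains a variable of order smaller than its own \cite{KNU02}.
\end{definition}

Define the \textbf{unfoldings} of the nonterminals by
$$F_i^{(0)}=\lambda x_1\dots x_{m_i}.\,\emptyset,\qquad F_i^{(N+1)}=\lambda x_1\dots x_{m_i}.\,t_i\big[F_1^{(N)}/F_1,\dots,F_s^{(N)}/F_s\big].$$
Let $L_N$ be the finite language denoted by the normal form of $F_1^{(N)}$. The \textbf{language of the grammar} is $\bigcup_N L_N$. This is the usual outside-in semantics, in which the equations are used as rewriting rules and $+$ is a nondeterministic choice.

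We denote by $\HO_k$ the family of languages of grammars of level $k$, and by $\OI_k$ that of safe grammars of level $k$. At levels $1$ and $2$ safety is automatic. Level $1$ gives CF. Grammars of level $2$ are outside-in macro grammars, which generate IND by a theorem of Fischer \cite{Fis68}.

\subsection{Presentations of groups by grammars}

The next lemma is the argument of Valkema and Hotz. We include the proof because we need it for infinite grammars.

\begin{lemma}\label{lem:hotz}
Let $L\ne\emptyset$ be generated by a context-free grammar over $S^\pm$, possibly infinite, with axiom $X_0$. For each useful nonterminal $X$ choose a terminal word $d(X)$ derived from $X$, and extend $d$ to a morphism fixing the terminals. Then the normal closure of $L$ in $\F_S$ is normally generated by $d(X_0)$ and the elements $d(X)^{-1}d(w)$, where $X\to w$ runs over the productions all of whose nonterminals are useful.
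\end{lemma}

\begin{proof}
We have $d(X_0)\in L$. Let $X\to w$ be such a production. As $X$ is useful, $X_0$ derives $uXv$ for some terminal words $u$ and $v$. Both $u\,d(X)\,v$ and $u\,d(w)\,v$ belong to $L$, so $d(X)^{-1}d(w)$ lies in the normal closure of $L$.

Conversely, a derivation of a word of $L$ involves only useful nonterminals. Modulo the listed elements, the image under $d$ of the sentential form is trivial at the start and is unchanged by each step. So the derived word is trivial.
\end{proof}

We will also use the following result, stated by Bartholdi and proved in full by Hartung.

\begin{theorem}[{\cite[Proposition 2.2]{Bar03}, \cite[Theorem B]{Har12}}]\label{thm:ascending}
A group that has an ascending finite L-presentation has one on each of its finite generating sets.
\end{theorem}

\section{Identifying indexed presentations and L-presentations}

The main step towards Theorem \ref{thm:A} is the following.

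\begin{theorem}\label{thm:indexed}
There is an algorithm that, given an indexed grammar for a language $L$ over $S^\pm$, produces an EDT0L language over $S^\pm$ with the same normal closure in $\F_S$.
\end{theorem}

Fix such a grammar, with $\Sigma=S^\pm$. Since emptiness is decidable, we may assume $L\neq\emptyset$.

\subsection{A finite automaton on stacks}

For $\sigma\in I^*$ put
$$P(\sigma)=\{X\in V: X[\sigma]\text{ is productive}\},\qquad U(\sigma)=\{X\in V: X[\sigma]\text{ is useful}\},$$
and $q(\sigma)=(P(\sigma),U(\sigma))$. Let $\mathcal Q$ be the finite set of values of $q$. For $X\in V$ and $f\in I$ put
$$K(X,f)=\{w\in(\Sigma\cup V)^*: X[f]\text{ derives }w[\epsilon]\}.$$

\begin{lemma}\label{lem:automaton}
Let $X\in V$, $f\in I$ and $\sigma\in I^*$.
\begin{enumerate}
\item If $w\in K(X,f)$, then $X[f\sigma]$ derives $w[\sigma]$.
\item $X\in P(f\sigma)$ if and only if $K(X,f)$ meets $(\Sigma\cup P(\sigma))^*$.
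\item $q(f\sigma)$ depends only on $f$ and $q(\sigma)$. We write it $f\cdot q(\sigma)$.
\item The set $\mathcal Q$, the element $q(\epsilon)$ and the map $(f,q)\mapsto f\cdot q$ can be computed.
\end{enumerate}
\end{lemma}

\begin{proof}
We use a classical property of the productions \eqref{eq:productions}: if all stacks in a derivation tree end in $\sigma$, then replacing this suffix everywhere by another word $\sigma'$ gives a derivation tree again. Leaves are allowed to be nonterminals here. This proves (1), and hence the ``if'' part of (2).

Take a tree with root $X[f\sigma]$ and terminal yield, and prune each branch at its first node with stack $\sigma$, if there is one. All remaining stacks end in $\sigma$, and the yield is $w[\sigma]$ for some $w\in(\Sigma\cup P(\sigma))^*$. Replacing $\sigma$ by $\epsilon$ shows that $w\in K(X,f)$. This proves (2).

For (3), suppose $q(\sigma)=q(\sigma')$. Then $P(f\sigma)=P(f\sigma')$ by (2). Consider a node labelled $X[f\sigma]$ in a complete tree, and its nearest ancestor whose stack does not end in $f\sigma$. Such an ancestor exists because the root has empty stack, and the production applied there has the form $Y[\sigma]\to Z[f\sigma]$. Prune the subtree rooted at this $Z[f\sigma]$ as above. The given node survives, and the nonterminal leaves come from $P(\sigma)=P(\sigma')$. Replace $\sigma$ by $\sigma'$ and derive terminal words from these leaves. We get a tree with root $Z[f\sigma']$ and terminal yield that contains $X[f\sigma']$. Since $Y\in U(\sigma)=U(\sigma')$, it can be attached below a node $Y[\sigma']$ of a complete tree, in place of the descendants of that node. Hence $U(f\sigma)\subseteq U(f\sigma')$, and equality holds by symmetry.

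For (4), we first compute $q(\sigma)$ for a given $\sigma$. Productivity of $X[\sigma]$ is an emptiness question, for a grammar whose new axiom begins by pushing $\sigma$. To test usefulness, add a new index $\$$ and a new axiom that rewrites to $X_0[\$]$. Add also a new terminal $\#$, a rule $X\to CX$ with $C$ new, and rules by which $C$ can only pop the word $\sigma\$$ and then produce $\#$. Then $X[\sigma]$ is useful in the old grammar exactly when some word of the new language contains $\#$, which is decidable. By (3), we can now explore $\mathcal Q$ starting from $q(\epsilon)$, keeping one stack for each value found.
\end{proof}

\subsection{Identification result}

\begin{proof}[Proof of Theorem \ref{thm:indexed}]
For $q\in\mathcal Q$ write $q=(P_q,U_q)$. Given $f\in I$ and $q\in\mathcal Q$, define an endomorphism $\phi_{f,q}$ of $\F_{S\cup V}$ as follows. It fixes $S$, it sends each $X\in P_{f\cdot q}$ to a chosen word of $K(X,f)\cap(\Sigma\cup P_q)^*$, and it sends the other nonterminals to $1$. Define $d_\epsilon\colon\F_{S\cup V}\to\F_S$ similarly: it fixes $S$, sends each $X\in P(\epsilon)$ to a terminal word derived from $X[\epsilon]$, and sends the other nonterminals to $1$. The required words exist by Lemma \ref{lem:automaton}, so they can be found by enumerating derivations. Put
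$$d_{f\sigma}=d_\sigma\circ\phi_{f,q(\sigma)}.$$
By Lemma \ref{lem:automaton}(1) and induction on the length of $\sigma$, whenever $X[\sigma]$ is productive, $d_\sigma(X)$ is represented by a terminal word derived from $X[\sigma]$. We apply Lemma \ref{lem:hotz} with $d(X[\sigma])=d_\sigma(X)$.

Let $R_q$ be the finite subset of $\F_{S\cup V}$ consisting of
\begin{itemize}
\item $X^{-1}w$, for each rule $X\to w$ with $X\in U_q$ and $w\in(\Sigma\cup U_q)^*$;
\item $X^{-1}\phi_{f,q}(Y)$, for each rule $X\to Yf$ with $X\in U_q$ and $Y\in U_{f\cdot q}$;
\item $\phi_{f,q}(X)^{-1}Y$, for each rule $Xf\to Y$ with $X\in U_{f\cdot q}$ and $Y\in U_q$.
\end{itemize}
For fixed $\sigma$, the relators that Lemma \ref{lem:hotz} attaches to the productions \eqref{eq:productions} are exactly the elements of $d_\sigma(R_{q(\sigma)})$. So $L$ has the same normal closure as $\{d_\epsilon(X_0)\}\cup L'$, where
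$$L'=\bigcup_{\sigma\in I^*}d_\sigma(R_{q(\sigma)}).$$

It remains to build the automaton into the alphabet. Let $A=(S\cup V)\times\mathcal Q$, and write $w^{(q)}\in\F_A$ for the copy of $w\in\F_{S\cup V}$ with second coordinate $q$. Define endomorphisms $\psi_{f,q}$ of $\F_A$ and a morphism $e\colon\F_A\to\F_S$ by
$$\psi_{f,q}\big(y^{(f\cdot q)}\big)=\phi_{f,q}(y)^{(q)},\qquad e\big(y^{(q(\epsilon))}\big)=d_\epsilon(y)\qquad(y\in S\cup V),$$
all other letters being sent to $1$. Let $\Psi$ be the set of all $\psi_{f,q}$, and let $R=\{r^{(q)}:q\in\mathcal Q,\ r\in R_q\}$. An element
$$e\,\psi_{f_1,q_0}\cdots\psi_{f_n,q_{n-1}}\big(r^{(q_n)}\big),\qquad r\in R_{q_n},$$
is trivial unless $q_0=q(\epsilon)$ and $q_i=f_i\cdot q_{i-1}$ for all $i$. When these conditions hold it equals $d_\sigma(r)$, where $\sigma=f_n\cdots f_1$ and $q(\sigma)=q_n$. Therefore $e(\Psi^*(R))\cup\{1\}=L'\cup\{1\}$.

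Lift $e$ and the $\psi_{f,q}$ to morphisms of the free monoid on $A^\pm$. Then $\{d_\epsilon(X_0)\}\cup e(\Psi^*(R))$ becomes a finite union of EDT0L languages, and it has the required normal closure.
\end{proof}

We now pass from EDT0L down to DT0L. The point is that a monoid morphism may move a letter and fix its formal inverse, which lets us protect finitely many relators from the iteration.

\begin{proposition}\label{prop:DT0L}
Every group in $\pi(\EDTOL)$ has a presentation whose relators form the orbit of one letter under two monoid endomorphisms.
\end{proposition}

\begin{proof}
Write $G=\langle S\mid e(\Phi^*(w_0))\rangle$, where $w_0\in A^*$ and $\Phi=\{\phi_j:j\in\Z/p\}$ for some $p\ge1$. For $w\in A^*$ let $w^{(j)}$ be its copy over $A\times\{j\}$. Consider the finite set of words
$$W=\{w_0^{(0)}\}\cup\{(y^{(j)})^{-1}e(y): y\in A,\ j\in\Z/p\}$$
and a set $Z=\{z_w:w\in W\}$ of new letters. Put $T=S\sqcup(A\times\Z/p)\sqcup Z$. We define two endomorphisms of $(T^\pm)^*$, both fixing every letter of $S\cup T^{-1}$. The first permutes $Z$ cyclically and sends $y^{(j)}$ to $y^{(j+1)}$. The second sends $z_w$ to $w$ and $y^{(j)}$ to $\phi_j(y)^{(0)}$.

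Both fix the words $(y^{(j)})^{-1}e(y)$. The orbit of a letter of $Z$ is thus
$$Z\cup W\cup\{w^{(j)}:w\in\Phi^*(w_0),\ j\in\Z/p\}.$$
In the presentation on $T$ with these relators, eliminate the letters of $Z$, which are trivial, and the letters $y^{(j)}$, which equal $e(y)$. What is left is the given presentation of $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Combine Theorem \ref{thm:indexed}, Proposition \ref{prop:DT0L} and Theorem \ref{thm:BPR} with the inclusions between the four families of languages.
\end{proof}

\subsection{Application to marked quotients}

\begin{proof}[Proof of Corollary \ref{cor:B}]
For EDT0L presentations the first assertion is proved in \cite[Section 4]{BPR}. Theorem \ref{thm:indexed} reduces the indexed case to that one without changing the marked group. For the second assertion, all words of $L$ are trivial in $\F_S$ if and only if $(\F_S,S)$ is a marked quotient of $\langle S\mid L\rangle$.
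\end{proof}

\section{Testing finite quotients}

By a \textbf{relation} of $(G,S)$ we mean any element of the kernel of $\F_S\to G$.

\begin{definition}
The \textbf{test length} $\theta_{G,S}(n)$ is the least integer $\ell\ge1$ with the following property: if a morphism from $\F_S$ to a group of order at most $n$ kills all relations of $(G,S)$ of length at most $\ell$, then it kills all relations of $(G,S)$.
\end{definition}

Such morphisms have only finitely many possible kernels, so $\theta_{G,S}(n)$ is finite. It is non-decreasing in $n$, and depends on the marking only up to a constant factor.

\begin{lemma}\label{lem:marking}
If $S$ and $T$ are two markings of $G$, there is $C$ such that $\theta_{G,T}(n)\le C\,\theta_{G,S}(n)$ for all $n$.
\end{lemma}

\begin{proof}
Let $u\colon\F_S\to\F_T$ and $v\colon\F_T\to\F_S$ lift the identity of $G$. Let $C\ge1$ bound the lengths of the words $u(s)$, $s\in S$, and of the relations $t^{-1}uv(t)$, $t\in T$. Suppose that $h\colon\F_T\to H$, with $|H|\le n$, kills the relations of length at most $C\theta_{G,S}(n)$. Then $hu$ kills the relations of $(G,S)$ of length at most $\theta_{G,S}(n)$, hence all of them. Moreover $h=huv$, so $h$ kills all relations of $(G,T)$.
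\end{proof}

In this section we prove:

\begin{theorem}\label{thm:upper}
Let $(G,S)$ be a marked group. In each of the following cases there is a constant $C$ for which the bound holds for all $n\ge2$.
\begin{enumerate}
\item If $G$ has a finite L-presentation on $S$, then $\theta_{G,S}(n)\le C^{\,n^{|S|}}$.
\item If $(G,S)\in\pi_M(\mathrm{DTF0L{+}FIN})$, then $\theta_{G,S}(n)\le C^{\,n^{2|S|}}$.
\item If $(G,S)\in\pi_M(\HO_k)$, then $\theta_{G,S}(n)\le\exp_{2k-2}(n^C)$.
\end{enumerate}
\end{theorem}

The third bound needs two lemmas. For both, fix a grammar of level $k$ over $S^\pm$, with language $L=\bigcup_NL_N$. Constants denoted by $C$ depend only on this grammar.

\subsection{First lemma: stabilization of the unfoldings}

Evaluating a higher-order grammar in a finite model is a standard technique; see for instance \cite{Aeh07}. The obvious model here consists of all subsets of a finite group, but it costs one exponential too many for Theorem \ref{thm:C}. Cancellation in groups lets us use instead the flat lattice familiar from constant propagation \cite{Kil73}.

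\begin{lemma}\label{lem:stabilization}
Let $h\colon\F_S\to H$ be a morphism that does not kill $L$, where $|H|\le n$ and $n\ge2$. Then $h$ does not kill $L_N$ for some $N$, with $N\le C$ if $k=1$ and $N\le\exp_{k-2}(n^C)$ if $k\ge2$.
\end{lemma}

\begin{proof}
Let $D_o=H\sqcup\{\bot,\top\}$ be the lattice with least element $\bot$ and greatest element $\top$ in which the elements of $H$ are pairwise incomparable. Extend the product of $H$ to $D_o$: a product with a factor $\bot$ is $\bot$, and any other product with a factor $\top$ is $\top$. This operation is monotone. For a language $M$, let $\chi(M)$ be $\bot$ if $M$ is empty, $g$ if $h(M)=\{g\}$, and $\top$ otherwise. The map $\chi$ sends arbitrary unions to joins. Since $H$ is cancellative, it also satisfies $\chi(MM')=\chi(M)\chi(M')$.

Let $D_{\rho\to\tau}$ be the set of monotone maps $D_\rho\to D_\tau$, ordered pointwise. Interpret letters and $\epsilon$ by their images under $h$, the constant $\emptyset$ by $\bot$, concatenation by the product and $+$ by the join. Each closed term of type $\tau$ then has a value in $D_\tau$, which is invariant under $\beta$-reduction. In particular the value of $F_1^{(N)}$ is $\chi(L_N)$.

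Let $v_N$ be the tuple of values of $F_1^{(N)},\dots,F_s^{(N)}$. Then $v_0$ is the least tuple, and $v_{N+1}$ is obtained from $v_N$ by a monotone map that does not depend on $N$. So the sequence $(v_N)$ increases strictly until it becomes constant, and from then on $\chi(L_N)=\chi(L)$.

We bound the number of steps. For $\tau=\rho_1\to\cdots\to\rho_m\to o$ put $\Pi_\tau=\prod_i|D_{\rho_i}|$. The ordered set $D_\tau$ embeds in a product of $\Pi_\tau$ copies of $D_o$. Hence $|D_\tau|\le(n+2)^{\Pi_\tau}$, and a strictly increasing sequence in $D_\tau$ has at most $2\Pi_\tau$ steps. By induction, a type $\tau$ of order $j$ satisfies $|D_\tau|\le\exp_j(n^{C_\tau})$ for some constant $C_\tau$. The number of steps of $(v_N)$ is at most the sum of the numbers $2\Pi_\tau$ over the types of the $s$ nonterminals. If $k=1$ this sum is $2s$. If $k\ge2$, the arguments of the nonterminals have order at most $k-2$, and the sum is at most $\exp_{k-2}(n^C)$.
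\end{proof}

\subsection{Second lemma: length of words in an unfolding}

The following is an instance of the classical bound for normalization of typed $\lambda$-terms; see \cite{Sch82}. We give the proof because the exact height of the tower matters.

\begin{lemma}\label{lem:length}
Every word of $L_N$ has length at most $\exp_k(C(N+1))$.
\end{lemma}

\begin{proof}
Let the size $|t|$ of a term be its number of occurrences of variables and constants, not counting binders. Let the rank of a redex $(\lambda x.p)v$ be the order of $\lambda x.p$, which is at least $1$.

Suppose that all redexes of $t$ have rank at most $r$, where $r\ge1$. Define a $\beta$-reduct $t^*$ of $t$ as follows. Variables and constants are unchanged, $(\lambda x.p)^*=\lambda x.p^*$, and
$$(uv)^*=\begin{cases}p[v^*/x]&\text{if $u^*=\lambda x.p$ and $u$ has order $r$,}\\ u^*v^*&\text{otherwise.}\end{cases}$$
We check three claims by induction on $t$:
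\begin{itemize}
\item[(a)] $|t^*|\le2^{|t|}$;
\item[(b)] if $t^*$ is an abstraction and $t$ is not, then $t$ has order at most $r$;
\item[(c)] all redexes of $t^*$ have rank less than $r$.
\end{itemize}
Only the case $t=uv$ needs an argument. Claim (a) holds because both $|u^*|\,|v^*|$ and $|u^*|+|v^*|$ are at most $2^{|u|+|v|}$. If $u^*$ is not an abstraction, (b) and (c) are clear. If it is one, then $u$ has order at most $r$, either because $uv$ is a redex or by (b) for $u$. This gives (b) for $t$, and (c) when the order of $u$ is less than $r$. If that order is $r$, then each redex created by the substitution has $v^*$ as its function part, and $v^*$ has order less than $r$. This gives (c).

Applying this $r$ times, we see that the normal form of $t$ has size at most $\exp_r(|t|)$.

Now treat $F_1,\dots,F_s$ as variables, put $B_i=\lambda x_1\dots x_{m_i}.t_i$, and define
$$M_0=F_1,\qquad M_{N+1}=(\lambda F_1\dots F_s.M_N)\,B_1\cdots B_s.$$
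The term $(\lambda F_1\dots F_s.M_N)\,F_1^{(0)}\cdots F_s^{(0)}$ reduces to $F_1^{(N)}$. It has size at most $C(N+1)$, and its redexes have rank at most $k$. Its normal form is therefore an expression for $L_N$ of size at most $\exp_k(C(N+1))$. No word denoted by an expression is longer than the size of that expression.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
It is enough to show that a morphism $h\colon\F_S\to H$, with $|H|\le n$, that fails to kill some defining relator fails to kill one whose length satisfies the stated bound. For (3), this follows from Lemmas \ref{lem:stabilization} and \ref{lem:length}, after increasing $C$.

In (1) and (2) the relators are $Q\cup\Phi^*(R)$, where $\Phi$ acts on a free group of rank $m=|S|$, respectively on a free monoid of rank $m=2|S|$. Let $C\ge1$ bound the lengths of the elements of $Q\cup R$ and of the images of letters under $\Phi$. We may assume that $h$ kills $Q$. Take $r\in R$ and $\phi_1,\dots,\phi_j\in\Phi$ with $h\phi_1\cdots\phi_j(r)\ne1$ and $j$ minimal. The morphisms $h\phi_1\cdots\phi_i$, for $0\le i\le j$, are pairwise distinct, since otherwise we could delete a segment of the sequence. There are at most $n^m$ morphisms to $H$, so $j+1\le n^m$. The relator $\phi_1\cdots\phi_j(r)$ has length at most $C^{j+1}\le C^{n^m}$.
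\end{proof}

\section{Two-generated groups with large test length}

In this section we prove:

\begin{theorem}\label{thm:lower}
Let $d\ge1$ and $k\ge2$.
\begin{enumerate}
\item There is a marked group $(G_d,(a,x))$ in $\pi_M(\EDTOL)$ whose test length satisfies $\theta(n)>2^{n^d}$ for infinitely many $n$.
\item There is a marked group $(\Gamma_k,(a,x))$ in $\pi_M(\OI_{k+1})$ whose test length satisfies $\theta(n)>\exp_{2k-1}(n^{1/360})$ for infinitely many $n$.
\end{enumerate}
\end{theorem}

The relators will simulate a counter in a finite group, in such a way that they hold until the counter overflows. We must also make sure that the later relators have no short consequence that fails in this finite group, and we begin with that point.

\subsection{A convenient family of presentations}

Let $Y=\{y_1,y_2,y_3,y_4\}$. In the free group on $a$ and $x$ put $x_m=a^mxa^{-m}$. Define a substitution $\iota$ on words over $Y^\pm$ by
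$$\iota(y_j^{\pm1})=[x_{10j},x_{11j}]^{\pm1}.$$
This use of commutators comes from the embedding theorem of B.~H.~Neumann and H.~Neumann \cite{NN59}. Given words $t_0,t_1,\dots$ over $Y^\pm$ and positive integers $\ell_0\le\ell_1\le\cdots$, consider
\begin{equation}\label{eq:group}
\langle a,x\mid r_0,r_1,\dots\rangle,\qquad r_i=\big(\iota(t_i)\,a^{50\ell_i}\,\iota(y_1)\,a^{-50\ell_i}\big)^2.
\end{equation}

\begin{lemma}\label{lem:window}
Let $H$ be a finite group, $h\colon\F_Y\to H$ a morphism, and $N$ an index with $\ell_N\ge2$. Suppose that
\begin{enumerate}
\item each $h(y_j)$ is a commutator in $H$;
\item $h(y_1)^2=1$, and $h(t_i)^2=1$ for all $i$;
\item $h(t_i)=1$ for $i<N$, and $h(t_Ny_1)^2\ne1$.
\end{enumerate}
Then the marked group \eqref{eq:group} satisfies $\theta(50\,|H|^{50})>\ell_N$.
\end{lemma}

\begin{proof}
Write $h(y_j)=[u_j,v_j]$. We work in the unrestricted wreath product $H^\Z\rtimes\langle a\rangle$, where $(a\xi a^{-1})(z)=\xi(z+1)$. For $J\subseteq\Z$ define $\xi_J\in H^\Z$ by
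$$\xi_J(50\nu+10j)=u_j,\qquad\xi_J(50\nu+11j)=v_j\qquad(\nu\in J,\ 1\le j\le4),$$
and $\xi_J=1$ elsewhere. Let $g_J$ be the morphism from $\F_{\{a,x\}}$ given by $a\mapsto a$ and $x\mapsto\xi_J$.

For $1\le j\le4$, the only pairs at distance $j$ in $\{10,11,20,22,30,33,40,44\}+50\Z$ are the pairs $\{50\nu+10j,50\nu+11j\}$. So $g_J(\iota(y_j))$ is the function equal to $h(y_j)$ on $50J$ and to $1$ elsewhere. The same then holds with any word over $Y^\pm$ in place of $y_j$. By hypothesis (2),
\begin{equation}\label{eq:value}
g_J(r_i)(z)=\begin{cases}h(t_iy_1)^2&\text{if $z=50\nu$ with $\nu\in J$ and $\nu+\ell_i\in J$,}\\1&\text{otherwise.}\end{cases}
\end{equation}

The function $\xi_\Z$ is $50$-periodic. Thus $g_\Z$ induces a morphism $\bar g$ to the group $H\wr\Z/50$, of order $50|H|^{50}$. By \eqref{eq:value} we have $\bar g(r_N)\ne1$. It remains to show that $\bar g$ kills every relation $w$ of length at most $\ell_N$.

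Take $J=\{0,\dots,\ell_N-1\}$. By \eqref{eq:value}, $g_J$ kills every $r_i$: for $i<N$ because $h(t_iy_1)^2=1$, and for $i\ge N$ because no two elements of $J$ differ by $\ell_i$. Hence $g_J(w)=1$. In particular $w$ has exponent sum zero in $a$, so it is a product of elements $x_m^{\pm1}$ with $|m|\le\ell_N$. The functions $\xi_J$ and $\xi_\Z$ agree on $[0,50\ell_N)$, and therefore
$$g_\Z(w)(z)=g_J(w)(z)=1\qquad\text{for }\ell_N\le z<49\ell_N.$$
This interval contains a full period, so $g_\Z(w)=1$.
\end{proof}

\subsection{Counting in finite wreath products}

Fix a base $b\ge2$. A \textbf{state} is a pair $(s,c)$ made of a digit $s\in\{0,\dots,b-1\}$ and a carry $c\in\{0,1\}$. Given two states and a bit $e$, put
$$\mathrm{next}\big((s,c),(s',c'),e\big)=\big((s+\kappa)\bmod b,\ \lfloor(s+\kappa)/b\rfloor\big),\qquad\text{where }\kappa=\max(c',e).$$
To a sequence of bits $e_0,e_1,\dots$ we associate states $q_{i,\nu}$, for $i,\nu\ge0$, by
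\begin{equation}\label{eq:counter}
q_{0,\nu}=(0,0),\qquad q_{i+1,\nu}=\mathrm{next}(q_{i,\nu},q_{i,\nu+1},e_\nu).
\end{equation}
We think of $q_{i,\nu}$ as the state of cell $\nu$ at time $i$.

\begin{lemma}\label{lem:counter}
If $M$ is the least index with $e_M=1$, then cell $0$ first has carry $1$ at time $b^{M+1}+M$.
\end{lemma}

\begin{proof}
Cell $M$ is incremented at every step, so it has carry $1$ exactly at the positive multiples of $b$. A cell $\nu<M$ is incremented between times $i$ and $i+1$ exactly when cell $\nu+1$ has carry $1$ at time $i$. By induction on $j\le M$, cell $M-j$ has carry $1$ exactly at the times $mb^{j+1}+j$ with $m\ge1$.
\end{proof}

We now express \eqref{eq:counter} by words in the alternating group $\Alt$. Computing in a non-solvable group in this way is a well-known idea \cite{MR65,Bar89}, which was applied to wreath products in \cite{BFLW22}.

\begin{theorem}[Maurer, Rhodes \cite{MR65}]\label{thm:MR}
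If $H$ is a finite non-abelian simple group, every function $H^m\to H$ is given by a word in the $m$ variables and constants from $H$.
\end{theorem}

The elements $\alpha=(1\,2)(3\,4)$ and $\beta=(1\,3\,5)$ generate $\Alt$. Put $\gamma=(1\,2)(3\,5)$, so that $\alpha^2=\gamma^2=1$ and $(\gamma\alpha)^2\ne1$. Encode the bits $0$ and $1$ by the identity and by $\gamma$. Choose $m$ with $60^m\ge2b$, and encode the states injectively by elements of $\Alt^m$, with $(0,0)$ encoded by the identity.

Let $\mathbf u$ and $\mathbf v$ be $m$-tuples of variables, and let $y_1$ and $y_2$ stand for $\alpha$ and $\beta$. By Theorem \ref{thm:MR} there are
\begin{itemize}
\item an $m$-tuple of words $\mathsf R(\mathbf u,\mathbf v,e)$ that computes the function $\mathrm{next}$ on codes;
\item a word $\mathsf E(\mathbf u,e)$ whose value is $\gamma$ if $e=\gamma$ and $\mathbf u$ encodes a state with carry $1$, and is the identity for all other values of $\mathbf u$ and $e$.
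\end{itemize}
Since $\Alt$ is finite, we can take these to be positive words in the variables and in $y_1,y_2$.

For odd $p\ge3$, let $H_p$ be the semidirect product of the base group $\Alt^{\Z/p}$ by the dihedral group of order $2p$, which permutes the coordinates. Define $h_p\colon\F_Y\to H_p$ as follows. The images of $y_1$ and $y_2$ are the constant functions $\alpha$ and $\beta$. The image of $y_3$ is the function with value $\gamma$ at $-1$ and trivial elsewhere. The image of $y_4$ is the rotation $\omega$ such that $(\omega\xi\omega^{-1})(\nu)=\xi(\nu+1)$.

These four elements are commutators, because every element of $\Alt$ is one and $p$ is odd. Also $|H_p|=2p\cdot60^p\le2^{7p}$, so $50|H_p|^{50}\le2^{360p}$. Put $\mu=y_4^{-1}y_3y_4$. Its image $\delta=h_p(\mu)$ has value $\gamma$ at $0$ and is trivial elsewhere.

\begin{definition}
A sequence $(t_i)$ of words over $Y^\pm$ has \textbf{delay $N$ at $p$} if $h_p(t_i)\in\{1,\delta\}$ for all $i$, and $N$ is the least index with $h_p(t_N)=\delta$.
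\end{definition}

If $(t_i)$ has delay $N$ at $p$ and $\ell_N\ge2$, then Lemma \ref{lem:window} applies to $h_p$, and the group \eqref{eq:group} satisfies
\begin{equation}\label{eq:delay}
\theta(2^{360p})>\ell_N.
\end{equation}

\begin{lemma}\label{lem:base}
Define $m$-tuples of words by $\mathbf z_0=(\epsilon,\dots,\epsilon)$ and $\mathbf z_{i+1}=\mathsf R(\mathbf z_i,\,y_4\mathbf z_iy_4^{-1},\,y_3)$, where conjugation is applied to each entry. For every odd $p\ge3$, the sequence $t_i=\mathsf E(\mathbf z_i,\mu)$ has delay $b^p+p-1$ at $p$.
\end{lemma}

\begin{proof}
Consider \eqref{eq:counter} with $e_\nu=1$ exactly when $\nu\equiv-1\pmod p$. In the base group, $\mathsf R$ and $\mathsf E$ are evaluated coordinate by coordinate. By induction on $i$, the entries of $h_p(\mathbf z_i)$ lie in the base group, and their values at $\nu\bmod p$ form the code of $q_{i,\nu}$. So $h_p(t_i)$ is $\delta$ if $q_{i,0}$ has carry $1$, and is trivial otherwise. Apply Lemma \ref{lem:counter} with $M=p-1$.
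\end{proof}

\subsection{Construction of groups whose L-presentations need many generators}

\begin{proof}[Proof of Theorem \ref{thm:lower}(1)]
Take $b=2^{360d}$, the words $t_i$ of Lemma \ref{lem:base}, and $\ell_i=2^i$. Let $G_d$ be the group \eqref{eq:group}. For odd $p\ge3$ and $n=2^{360p}$, the delay at $p$ is at least $b^p=n^d$. Hence $\theta(n)>2^{n^d}$ by \eqref{eq:delay}.

To see that the relators form an EDT0L language, use the alphabet made of $Y^\pm$, the $m$ letters of $\mathbf u$, and two letters $c_+$ and $c_-$. Let $\phi$ fix $Y^\pm$ and act by
$$\mathbf u\mapsto\mathsf R(\mathbf u,\,y_4\mathbf uy_4^{-1},\,y_3),\qquad c_\pm\mapsto c_\pm c_\pm.$$
Let $e$ agree with $\iota$ on $Y^\pm$, erase the letters of $\mathbf u$, and send $c_\pm$ to $a^{\pm50}$. For the seed $w_0=(\mathsf E(\mathbf u,\mu)\,c_+\,y_1\,c_-)^2$ we get $e\phi^i(w_0)=r_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
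Suppose that $G_d$ has a finite L-presentation on $s$ generators. By Theorem \ref{thm:upper}(1) and Lemma \ref{lem:marking}, there is $C$ with $2^{n^d}\le C^{n^s}$ for infinitely many $n$. Hence $s\ge d$. In the same way, by Theorem \ref{thm:upper}(2), a presentation in DTF0L+FIN on $(a,x)$ forces $d\le4$. Finally, if $G_d$ has an ascending finite L-presentation, it has one on $(a,x)$ by Theorem \ref{thm:ascending}, which forces $d\le2$.
\end{proof}

\subsection{Construction of groups that separate the levels}

Each additional level lets us gain one exponential in the delay and one in the numbers $\ell_i$. For the delay we use the usual device for counting with higher types (see for instance \cite{Jon01}): the successive values of one counter serve as the cells of the next.

\begin{proof}[Proof of Theorem \ref{thm:lower}(2)]
Take $b=2$ and $m=1$, so that $\mathsf R$ is a single word. Since $\mathsf R$ and $\mathsf E$ are positive words, terms of type $o$ can be substituted for their variables. Define types $\tau_j$ and $\rho_j$, both of order $j$, by
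$$\tau_0=\rho_0=o,\qquad\tau_{j+1}=\tau_j\to o,\qquad\rho_{j+1}=\rho_j\to\rho_j.$$
For $0\le j<k$ introduce nonterminals $\Zero_j$, $\Succ_j$ and $\Test_j$, of types $\tau_j$, $\tau_j\to\tau_j$ and $\tau_j\to o$. Their equations are
\begin{align*}
\Zero_0&=\epsilon,&\Zero_{j+1}\,u&=\epsilon,\\
\Succ_0\,u&=\mathsf R(u,\,y_4uy_4^{-1},\,y_3),&\Succ_{j+1}\,f\,u&=\mathsf R\big(f\,u,\ f\,(\Succ_j\,u),\ \Test_j\,u\big),\\
\Test_0\,u&=\mathsf E(u,\mu),&\Test_{j+1}\,f&=\mathsf E(f\,\Zero_j,\ \mu).
\end{align*}
These equations are not recursive and contain neither $+$ nor $\emptyset$. Thus each closed term of type $o$ built from these nonterminals denotes a single word over $Y^\pm$. Let $t_i^{(j)}$ be the word $\Test_j(\Succ_j^{\,i}\,\Zero_j)$, where the exponent denotes iteration.

We claim that for odd $p\ge3$ the sequence $(t_i^{(j)})_i$ has delay $N_j$ at $p$, where
$$N_0=2^p+p-1,\qquad N_{j+1}=2^{N_j+1}+N_j.$$
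For $j=0$ this is Lemma \ref{lem:base}. Assume it for $j$, and let $w_{i,\nu}$ be the word $(\Succ_{j+1}^{\,i}\,\Zero_{j+1})(\Succ_j^{\,\nu}\,\Zero_j)$. The equations give
$$w_{0,\nu}=\epsilon,\qquad w_{i+1,\nu}=\mathsf R\big(w_{i,\nu},\,w_{i,\nu+1},\,t_\nu^{(j)}\big),\qquad t_i^{(j+1)}=\mathsf E(w_{i,0},\mu).$$
Consider \eqref{eq:counter} with $e_\nu=1$ exactly when $h_p(t_\nu^{(j)})=\delta$. By induction on $i$, the element $h_p(w_{i,\nu})$ lies in the base group, and its value at $0$ is the code of $q_{i,\nu}$. So $h_p(t_i^{(j+1)})$ is $\delta$ if $q_{i,0}$ has carry $1$, and is trivial otherwise. Lemma \ref{lem:counter} with $M=N_j$ proves the claim. In particular $N_{k-1}\ge\exp_k(p)$.

Let $\Gamma_k$ be the group \eqref{eq:group} with $t_i=t_i^{(k-1)}$ and $\ell_i=\exp_k(i)$. For $n=2^{360p}$, inequality \eqref{eq:delay} gives
$$\theta(n)>\exp_k(N_{k-1})\ge\exp_{2k}(p)=\exp_{2k-1}(n^{1/360}).$$

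It remains to generate the relators. For $1\le j\le k$ add a nonterminal $T_j$ of type $\rho_j$, with
$$T_1\,g_0=g_0\cdot g_0,\qquad T_j\,g_{j-1}\,g_{j-2}\cdots g_0=g_{j-1}\,(g_{j-1}\,g_{j-2})\,g_{j-3}\cdots g_0\quad(j\ge2),$$
where $g_s$ has type $\rho_s$. For $j\ge2$, $T_j$ composes its first argument with itself, so $T_j^{\,s}\,T_{j-1}$ acts as $T_{j-1}^{\,2^s}$. For a term $g$ of type $\rho_{k-1}$, abbreviate $g\,T_{k-2}\cdots T_1\,(a^{\pm50})$ by $A_\pm(g)$; when $k=2$ this is $g\,(a^{\pm50})$. Then $A_\pm(T_k^{\,i}\,T_{k-1})$ denotes the word $a^{\pm50\exp_k(i)}$.

Finally add a nonterminal $\Main$ of type $\tau_{k-1}\to\rho_{k-1}\to o$ and the axiom $F_1$, with
\begin{align*}
F_1&=\Main\ \Zero_{k-1}\ T_{k-1},\\
\Main\,f\,g&=\big((\Test_{k-1}\,f)\cdot A_+(g)\cdot y_1\cdot A_-(g)\big)^2+\Main\,(\Succ_{k-1}\,f)\,(T_k\,g),
\end{align*}
where the square is a concatenation. Replace each letter of $Y^\pm$, in all equations, by its image under $\iota$. Choosing the second summand $i$ times and then the first one produces $r_i$, so the language of the grammar is $\{r_i:i\ge0\}$.

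All nonterminals have order at most $k$, and all types list their arguments by non-increasing order. Apart from variables and nonterminals, the only arguments that can have positive order are $\Succ_j\,u$, $g_{j-1}\,g_{j-2}$, $\Succ_{k-1}\,f$ and $T_k\,g$. None of them contains a variable of order smaller than its own. The grammar is therefore safe and of level $k+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
By Theorem \ref{thm:upper}(3) and Lemma \ref{lem:marking}, every marking of a group in $\pi(\HO_k)$ satisfies $\theta(n)\le\exp_{2k-2}(n^C)$ for some $C$ and all $n\ge2$. For $k=1$ this excludes the group $G_1$ of Theorem \ref{thm:lower}(1), which lies in $\pi(\EDTOL)\subseteq\pi(\OI_2)$. For $k\ge2$ it excludes $\Gamma_k$, since $2^{n^{1/360}}>n^C$ for large $n$. The displayed chain follows from Theorem \ref{thm:A}, the equality $\pi(\mathrm{CF})=\pi(\mathrm{FIN})$, and the inclusions $\OI_k\subseteq\HO_k\subseteq\mathrm{RE}$.
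\end{proof}

\end{document}
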